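\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lma}[subsection]{Lemma}

\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\VCat}{\Vv\text{-}\mathrm{Cat}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}
\title[The canonical model structure on enriched categories]
{A short construction of the canonical model structure on enriched categories}
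\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Berger and Moerdijk on the existence of
a canonical model structure on small categories enriched in a suitable right
proper monoidal model category. The proof rests on one construction, a mapping
path category made of modules, which factors an enriched functor into a
Dwyer-Kan equivalence and a fibration. It needs neither the Interval Cofibrancy
Theorem nor the Boardman-Vogt resolution, and it shows that the model structure
exists without the hypothesis of a generating set of intervals.
\end{abstract}

\maketitle

\section*{Introduction}

When the hom-objects of a category have a homotopy theory, a functor should
count as an equivalence if it is a weak equivalence on hom-objects and reaches
every object up to homotopy equivalence. Such functors are called
\emph{Dwyer-Kan equivalences}. They are the weak equivalences of Bergner's model
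structure on simplicial categories \cite{Be}, and of Tabuada's model structures
on dg-categories and spectral categories \cite{Ta,Ta2}.

There are several theorems of this kind for the category $\VCat$ of small
categories enriched in a general monoidal model category $\Vv$. Lurie
\cite[A.3.2]{Lu}, Muro \cite{Mu} and Stanculescu \cite{St} work with a
combinatorial $\Vv$, under various further assumptions. Berger and Moerdijk
\cite[Theorem 1.10]{BM} work with a right proper $\Vv$ which need not be
combinatorial, so that topological categories are included. All these proofs
depend on controlling certain pushouts of enriched categories. In \cite{BM} one
has to attach an \emph{interval}, a cofibrant model of the free isomorphism, to
an object of a $\Vv$-category. This is handled by the Interval Cofibrancy
Theorem, whose proof is a long induction over explicit pushouts. A second result
shows that intervals can be amalgamated, and a third, based on the Boardman-Vogt
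resolution, that every homotopy equivalence extends to an interval.

Our purpose is to prove the theorem of Berger and Moerdijk without these three
steps. Recall that an ordinary functor $F:\bA\to\bB$ factors through its mapping
path category, whose objects are the isomorphisms $u:Fa\to b$. In the enriched
case $u$ is only a homotopy equivalence. We regard it as a map of $\bA$-modules
$\bA(-,a)\to\bB(F-,b)$, and replace this map by a fibration. The resulting
fibrations are objects of a comma category, where composition is strictly
associative for free. One pullback diagram shows that they form a factorisation
of $F$ into a Dwyer-Kan equivalence and a fibration. The model category axioms
follow quickly, and the coherence of homotopy equivalences is then a consequence
of the model structure.

The proof gives slightly more than \cite[Theorem 1.10]{BM}. A generating set of
intervals is needed only to make the model structure cofibrantly generated, and
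no closure of weak equivalences under filtered colimits is used. Moreover, the
fibrations are exactly the local fibrations which lift isomorphisms on path
components. This description is indicated in \cite[Remark 2.14]{BM}; Strong
\cite{Str} recently proved it between fibrant objects for cartesian $\Vv$, among
other cases, and suggested that it should hold more generally. We do not reprove
the Interval Cofibrancy Theorem itself, and we do not recover the cases of
\cite{Lu,Mu,St} in which $\Vv$ is not right proper.

The technique has precedents. Factoring a map out of a representable module and
forming hom-objects by pullback is how Schwede and Shipley \cite[A.2]{SS3}, and
after them Guillou and May \cite[Section 2]{GM}, turn a bimodule into a zig-zag
of weak equivalences of enriched categories. Lurie \cite[A.3.4]{Lu} builds path
objects for enriched model categories from similar pullbacks, once the model
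structure on $\VCat$ is available. The formal passage from a factorisation to
the lifting axiom is also well known, cf.\ the proof of the lemma of Cisinski
and Joyal in \cite[Lemma 1.1]{St}. What is new here, as far as we know, is the
use of such a construction to produce the model structure.

Section \ref{s1} fixes the terminology and states the results. Section \ref{s2}
derives the model structure from the Factorisation Theorem, and Section \ref{s3}
proves the latter.

\section{Terminology and main results}\label{s1}

Throughout, $\Vv$ is a cofibrantly generated, closed symmetric monoidal model
category \cite{Ho} with unit $I$. The category $\VCat$ is complete and
cocomplete \cite{Wo}, and its limits are formed separately on objects and on
hom-objects. We write $\{0\}$ for the $\Vv$-category with one object $0$ and
hom-object $I$, so that $\Vv$-functors $\{0\}\to\bA$ are objects of $\bA$. An
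\emph{arrow} $u:x\to y$ of $\bA$ is a map $I\to\bA(x,y)$.

A $\Vv$-functor is a \emph{local} weak equivalence, fibration or trivial
fibration if all its maps of hom-objects are such. A $\Vv$-category is
\emph{locally fibrant} if its hom-objects are fibrant. For a set $S$, let
$\VCat_S$ be the category of $\Vv$-categories with object set $S$ and
identity-on-objects $\Vv$-functors. A model structure on $\VCat_S$ is
\emph{transferred} if its weak equivalences and fibrations are the local ones.

The localisation $\Vv\to\Ho(\Vv)$ is lax monoidal for the derived tensor product
\cite[4.3]{Ho}. It therefore turns a $\Vv$-category $\bA$ into a
$\Ho(\Vv)$-category, whose underlying ordinary category is denoted $\pi_0\bA$.
Thus
\[
(\pi_0\bA)(x,y)=\Ho(\Vv)(I,\bA(x,y)),
\]
and an arrow $u$ of $\bA$ has a class $[u]$ in $\pi_0\bA$.

\begin{dfn}\label{classes}
A $\Vv$-functor $F:\bA\to\bB$ is
\begin{itemize}
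\item a \emph{Dwyer-Kan equivalence} if it is a local weak equivalence and
$\pi_0F$ is essentially surjective;
\item a \emph{fibration} if it is a local fibration and $\pi_0F$ is an
isofibration, i.e.\ every isomorphism $Fa\to b$ of $\pi_0\bB$ is the image of an
isomorphism of $\pi_0\bA$ with domain $a$;
\item a \emph{trivial fibration} if it is both of these;
\item a \emph{cofibration} if it has the left lifting property with respect to
the trivial fibrations.
\end{itemize}
\end{dfn}

The remaining notions are those of \cite{BM}. A model structure on $\VCat$ is
\emph{canonical} if the fibrant objects are the locally fibrant ones, and the
trivial fibrations are the surjective-on-objects local trivial fibrations. The
\emph{$\otimes$-cofibrations} form the smallest class of maps of $\Vv$ which
contains the cofibrations and is stable under cobase change, transfinite
composition, retracts and tensoring with any object. An object is
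\emph{$\otimes$-small} if it is small relative to this class.

\begin{dfn}\label{interval}
Assume that $\VCat_{\{0,1\}}$ has its transferred model structure, and let $\bI$
be the $\Vv$-category on $\{0,1\}$ whose four hom-objects are $I$. A
\emph{$\Vv$-interval} is a cofibrant object $\bH$ of $\VCat_{\{0,1\}}$ which is
weakly equivalent to $\bI$. A $\Vv$-functor is \emph{path-lifting} if it has the
right lifting property with respect to $\{0\}\to\bH$ and $\{1\}\to\bH$ for all
$\Vv$-intervals $\bH$.

A set $\Gg$ of $\Vv$-intervals is \emph{generating} if every $\Vv$-interval is a
retract, in $\VCat_{\{0,1\}}$, of the codomain of a trivial cofibration
$\bG\to\bK$ with $\bG\in\Gg$.
\end{dfn}

\begin{thm}\label{main}
Suppose that
\begin{enumerate}
\item[(i)] the unit of $\Vv$ is cofibrant;
\item[(ii)] $\Vv$ is right proper;
\item[(iii)] all objects of $\Vv$ are $\otimes$-small;
\item[(iv)] the transferred model structure on $\VCat_S$ exists for every set
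$S$.
\end{enumerate}
Then the Dwyer-Kan equivalences, fibrations and cofibrations form a model
structure on $\VCat$, which is canonical and right proper. Its fibrations are
exactly the path-lifting local fibrations. If there is a generating set of
$\Vv$-intervals, the model structure is cofibrantly generated.
\end{thm}

\begin{proof}
Combine Theorem \ref{model}, Corollary \ref{pathlifting} and Proposition
\ref{generation}.
\end{proof}

Berger and Moerdijk assume (i), (ii), a generating set of $\Vv$-intervals, and
that $\Vv$ is \emph{adequate}. Adequacy means that (iii) holds, that weak
equivalences are stable under filtered colimits along $\otimes$-cofibrations,
and that the algebras in $\Vv$ over each non-symmetric coloured operad in sets
have a transferred model structure. The last condition includes (iv), because
$\Vv$-categories on $S$ are the algebras over such an operad with colours
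$S\times S$. Hence Theorem \ref{main} contains \cite[Theorem 1.10]{BM}.

From now on we assume (i)--(iv). The essential point is the following.

\begin{thm}[Factorisation Theorem]\label{factorisation}
Every $\Vv$-functor between small $\Vv$-categories is the composite of a
Dwyer-Kan equivalence followed by a fibration.
\end{thm}

\section{The canonical model structure}\label{s2}

We begin with some elementary properties of the classes of Definition
\ref{classes}. The Factorisation Theorem is first used in Theorem \ref{model},
and its proof in Section \ref{s3} relies only on \ref{fixed}--\ref{pullback}.

\subsection{Fixed object sets}\label{fixed}
For a map $f:S\to\Ob(\bB)$, let $f^*\bB$ be the $\Vv$-category on $S$ with
hom-objects $\bB(fx,fy)$. A $\Vv$-functor $\bA\to\bB$ with object map $f$ is the
same as a map $\bA\to f^*\bB$ in $\VCat_S$. So (iv) has two consequences.
\begin{enumerate}
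\item[(a)] Every $\Vv$-functor $\bA\to\bB$ factors as a cofibration (resp.\
trivial cofibration) of $\VCat_{\Ob(\bA)}$ followed by a local trivial fibration
(resp.\ local fibration).
\item[(b)] A cofibration (resp.\ trivial cofibration) of $\VCat_S$ has the left
lifting property in $\VCat$ with respect to every local trivial fibration
(resp.\ local fibration) $p:\bE\to\bB$.
\end{enumerate}
For (b), let $e:S\to\Ob(\bE)$ be the object map of the top side of the lifting
problem, and lift against $e^*\bE\to(pe)^*\bB$ in $\VCat_S$.

A local weak equivalence is fully faithful on $\pi_0$. If it is also bijective
on objects, we call it a \emph{strict equivalence}; it then induces an
isomorphism on $\pi_0$.

\begin{lma}\label{invertible}
The class of an arrow $u:x\to y$ of $\bA$ is invertible in $\pi_0\bA$ if and
only if precomposition $u^*:\bA(y,z)\to\bA(x,z)$ is a weak equivalence for all
$z$.
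\end{lma}

\begin{proof}
The image of $u^*$ in $\Ho(\Vv)$ is precomposition with $[u]$ in the
$\Ho(\Vv)$-category associated with $\bA$. If $[u]$ is invertible then so is
this image, and $u^*$ is a weak equivalence. For the converse, apply
$\Ho(\Vv)(I,-)$ and the Yoneda lemma in $\pi_0\bA$.
\end{proof}

\begin{lma}\label{trivial}
The trivial fibrations are the local trivial fibrations which are surjective on
objects. Every $\Vv$-functor factors as a cofibration followed by a trivial
fibration.
\end{lma}

\begin{proof}
The first assertion holds because a fully faithful functor is an essentially
surjective isofibration if and only if it is surjective on objects. In
particular, $\emptyset\to\{0\}$ is a cofibration.

Given $\bA\to\bB$, let $\bA_+$ be the coproduct of $\bA$ with one copy of
$\{0\}$ for each object of $\bB$. Then $\bA\to\bA_+$ is a cofibration and
$\bA_+\to\bB$ is surjective on objects. By \ref{fixed}(a) and (b), the latter
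factors as a cofibration followed by a trivial fibration.
\end{proof}

The next proof uses the \emph{cogluing lemma} \cite[13.3.9]{Hi}: in a right
proper model category, an objectwise weak equivalence from $X\to Z\leftarrow Y$
to $X'\to Z'\leftarrow Y'$ induces a weak equivalence of pullbacks, provided
that $Y\to Z$ and $Y'\to Z'$ are fibrations.

\begin{lma}\label{pullback}
Fibrations are stable under base change.
\end{lma}

\begin{proof}
Let $p:\bE\to\bD$ be a fibration and $G:\bB\to\bD$ any $\Vv$-functor. The
projection $\bB\times_\bD\bE\to\bB$ is a local fibration, so we only have to
lift isomorphisms.

Suppose first that $\bB$, $\bD$ and $\bE$ are locally fibrant. Let $(b,e)$ be an
object of the pullback and $\phi:b\to b'$ an isomorphism of $\pi_0\bB$. Lift
$G\phi$ to an isomorphism $\psi:e\to e'$ of $\pi_0\bE$. Since $I$ is cofibrant,
we can write $\phi=[u]$ and $\psi=[v]$, and the maps
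$pv,Gu:I\to\bD(pe,pe')$ are left homotopic. Lifting the homotopy along the
fibration $\bE(e,e')\to\bD(pe,pe')$, we may arrange that $pv=Gu$. Then $(u,v)$
is an arrow $(b,e)\to(b',e')$ over $u$. Precomposition with it is the map of
pullbacks induced by $u^*$, $(Gu)^*$ and $v^*$. By Lemma \ref{invertible} and
cogluing it is a weak equivalence, so that $[(u,v)]$ is invertible.

In general, choose a fibrant replacement $\bD\to\bD'$ in $\VCat_{\Ob(\bD)}$ and
apply \ref{fixed}(a) to $\bB\to\bD'$ and $\bE\to\bD'$. This gives a commutative
diagram
\[
\begin{CD}
\bB @>G>> \bD @<p<< \bE\\
@VVV @VVV @VVV\\
\bB' @>>> \bD' @<{p'}<< \bE'
\end{CD}
\]
whose vertical maps are strict equivalences, whose bottom row consists of
locally fibrant $\Vv$-categories, and in which $p'$ is a local fibration. As
$\pi_0p'\cong\pi_0p$, the first case applies to the bottom row. By cogluing,
$\bB\times_\bD\bE\to\bB'\times_{\bD'}\bE'$ is a strict equivalence. Hence the
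projections to $\bB$ and to $\bB'$ induce isomorphic functors on $\pi_0$, and
the result follows.
\end{proof}

\begin{thm}\label{model}
The classes of Definition \ref{classes} form a model structure on $\VCat$. It is
canonical and right proper.
\end{thm}

\begin{proof}
A $\Vv$-functor is a Dwyer-Kan equivalence exactly when the associated
$\Ho(\Vv)$-functor is fully faithful and essentially surjective, i.e.\ an
equivalence. This gives the 2-out-of-3 property. Cofibrations, local weak
equivalences, local fibrations, essentially surjective functors and
isofibrations are all stable under retracts, which gives the retract axiom.
Fibrations are clearly stable under composition.

One factorisation is Lemma \ref{trivial}. For the other, use Theorem
\ref{factorisation} to write a $\Vv$-functor as $pw$, with $w$ a Dwyer-Kan
equivalence and $p$ a fibration. Write $w=qj$ with $j$ a cofibration and $q$ a
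trivial fibration. Then $j$ is a Dwyer-Kan equivalence and $pq$ is a fibration.

One lifting axiom is the definition of cofibrations. For the other, consider a
commutative square from a cofibration $j:\bA\to\bB$ which is a Dwyer-Kan
equivalence to a fibration $\bE\to\bD$. By Theorem \ref{factorisation}, the
induced map to the pullback factors as
\[
\bA\overset{w}{\longrightarrow}\bC\longrightarrow\bB\times_\bD\bE,
\]
a Dwyer-Kan equivalence followed by a fibration. The composite $q:\bC\to\bB$ is
a fibration by Lemma \ref{pullback}, and a Dwyer-Kan equivalence because $qw=j$.
Since $j$ is a cofibration, there is $s:\bB\to\bC$ with $sj=w$ and
$qs=\mathrm{id}$. Composing $s$ with $\bC\to\bE$ solves the lifting problem.

Applying $\pi_0$ to the terminal $\Vv$-category gives the terminal category, and
every functor into the latter is an isofibration. So the fibrant objects are the
locally fibrant ones, and by Lemma \ref{trivial} the model structure is
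canonical.

Finally, let $w:\bB\to\bD$ be a Dwyer-Kan equivalence and $p:\bE\to\bD$ a
fibration. The projection $\bB\times_\bD\bE\to\bE$ is a local weak equivalence
since $\Vv$ is right proper. For an object $e$ of $\bE$, choose an isomorphism
$pe\to wb$ in $\pi_0\bD$ and lift it to an isomorphism $e\to e'$. Then $e'$ is
the image of $(b,e')$, so the projection is a Dwyer-Kan equivalence.
\end{proof}

We turn to intervals. If $\bH$ is a $\Vv$-interval, then $0\cong1$ in $\pi_0\bH$
and the units $I\to\bH(i,i)$ are weak equivalences, because these properties
hold for $\bI$ and are invariant under weak equivalences in $\VCat_{\{0,1\}}$.
Thus $\{i\}\to\bH$ is a Dwyer-Kan equivalence for $i=0,1$. It is also a
cofibration, being the composite of a cobase change
$\{i\}\to\{0\}\sqcup\{1\}$ of $\emptyset\to\{0\}$ and of the cofibration
$\{0\}\sqcup\{1\}\to\bH$ of $\VCat_{\{0,1\}}$.

\begin{prp}\label{coherence}
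For every isomorphism $\phi:x\to y$ of $\pi_0\bB$ there are a $\Vv$-interval
$\bH$, a $\Vv$-functor $\gamma:\bH\to\bB$ and an isomorphism $\theta:0\to1$ of
$\pi_0\bH$ with $\gamma\theta=\phi$.
\end{prp}

\begin{proof}
Factor $x:\{0\}\to\bB$ as a trivial cofibration $c_0:\{0\}\to\bC$ followed by a
fibration, and lift $\phi$ to an isomorphism $\psi:c_0\to c_1$ of $\pi_0\bC$.
Let $c:\{0,1\}\to\Ob(\bC)$ send $i$ to $c_i$, and let $\bH$ be a cofibrant
replacement of $c^*\bC$ in $\VCat_{\{0,1\}}$. Since $\bH\to\bC$ is a local weak
equivalence, $\psi$ comes from an isomorphism $\theta:0\to 1$ of $\pi_0\bH$. We
take for $\gamma$ the composite $\bH\to\bC\to\bB$.

It remains to compare $\bH$ with $\bI$. Let $\{0\}\to\bR$ be a fibrant
replacement in $\VCat_{\{0\}}$. It extends along $c_0$ to a $\Vv$-functor
$\bC\to\bR$, which is a Dwyer-Kan equivalence by 2-out-of-3. So $\bH\to\bC\to\bR$
and $\bI\to\{0\}\to\bR$ are local weak equivalences. With $t:\{0,1\}\to\{0\}$,
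they give weak equivalences $\bH\to t^*\bR\leftarrow\bI$ in $\VCat_{\{0,1\}}$.
\end{proof}

In particular, two objects are isomorphic in $\pi_0\bB$ if and only if they are
the ends of a $\Vv$-interval in $\bB$. Hence the Dwyer-Kan equivalences are also
the weak equivalences as defined by means of intervals in \cite[2.2]{BM}.

\begin{cor}\label{pathlifting}
For a local fibration $p:\bE\to\bB$ the following are equivalent:
\begin{enumerate}
\item[(1)] $p$ is a fibration;
\item[(2)] $p$ is path-lifting;
\item[(3)] $p$ has the right lifting property with respect to $\{0\}\to\bH$ for
all $\Vv$-intervals $\bH$.
\end{enumerate}
\end{cor}

\begin{proof}
The maps $\{i\}\to\bH$ are trivial cofibrations, so (1) implies (2), and (2)
contains (3). Assume (3), and let $\phi:pe\to y$ be an isomorphism of
$\pi_0\bB$. Choose $\gamma$ and $\theta$ as in Proposition \ref{coherence}, and
lift $\gamma$ to $\tilde\gamma:\bH\to\bE$ with $\tilde\gamma(0)=e$. Then
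$\tilde\gamma\theta$ is an isomorphism with domain $e$ over $\phi$.
\end{proof}

The last statement of Theorem \ref{main} is not needed for any of the others.
Its proof is routine, and the generating sets are essentially those of
\cite{BM}.

\begin{prp}\label{generation}
If $\Gg$ is a generating set of $\Vv$-intervals, then the canonical model
structure is cofibrantly generated.
\end{prp}

\begin{proof}
For $X$ in $\Vv$, let $\bJ[X]$ be the $\Vv$-category on $\{0,1\}$ such that a
$\Vv$-functor $\bJ[X]\to\bA$ is a pair of objects $x,y$ with a map
$X\to\bA(x,y)$. Let $\mathcal I$ consist of $\emptyset\to\{0\}$ and the maps
$\bJ[k]$, for $k$ a generating cofibration of $\Vv$. Let $\mathcal J$ consist of
the maps $\{0\}\to\bG$, for $\bG\in\Gg$, and the maps $\bJ[k]$, for $k$ a
generating trivial cofibration.

By Lemma \ref{trivial}, the $\mathcal I$-injective maps are the trivial
fibrations. Fibrations are $\mathcal J$-injective by Corollary
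\ref{pathlifting}. Conversely, a $\mathcal J$-injective map is a local
fibration. By \ref{fixed}(b) it has the right lifting property with respect to
$\{0\}\to\bG\to\bK$, for each $\bG\to\bK$ as in Definition \ref{interval}. Every
$\{0\}\to\bH$ is a retract of such a composite, so the map is a fibration by
Corollary \ref{pathlifting}.

As to smallness, sequential colimits in $\VCat$ are computed on objects and
hom-objects. A cobase change of $\emptyset\to\{0\}$ is fully faithful. A cobase
change of $\bJ[k]$ is a free extension of monoids in $\Vv$-graphs on a fixed
set. By the standard filtration of such extensions (\cite[proof of Lemma
6.2]{SS}, \cite[Section 6]{SS2}), it is on each hom-object a countable composite
of cobase changes of maps $Z\otimes k_n$, where $Z$ is an object of $\Vv$ and
$k_n$ is the $n$-fold pushout-product of $k$. Hence relative $\mathcal I$-cell
complexes are injective on objects and $\otimes$-cofibrations on hom-objects.
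By (iii), the domains $\emptyset$, $\{0\}$ and $\bJ[X]$ are small relative to
them. They are then small relative to all cofibrations \cite[2.1.16]{Ho}, in
particular to the relative $\mathcal J$-cell complexes.
\end{proof}

\section{Mapping path categories}\label{s3}

This section proves the Factorisation Theorem. For $\Vv$ the category of sets,
with the bijections as weak equivalences, the construction below reduces to the
usual mapping path category of a functor.

\subsection{Modules}
A \emph{module} over a small $\Vv$-category $\bA$ is a $\Vv$-functor
$\bA^{\mathrm{op}}\to\Vv$. Modules form a $\Vv$-category $\Mod_\bA$, with
hom-objects written $[P,Q]$, in which limits, colimits, tensors $P\otimes X$ and
cotensors $P^X$ are computed objectwise. For the representable module
$h_a=\bA(-,a)$, the Yoneda lemma gives $[h_a,P]\cong P(a)$; see
\cite[Chapters 2 and 3]{Ke}. Call a map of modules a \emph{fibration} if it is
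one objectwise, and \emph{anodyne} if it has the left lifting property with
respect to these fibrations.

\begin{lma}\label{modules}
Every map of modules factors as an anodyne map followed by a fibration. If
$i:M\to P$ is anodyne and $q:Q\to L$ is a fibration, then
\[
[P,Q]\longrightarrow[M,Q]\times_{[M,L]}[P,L]
\]
is a trivial fibration in $\Vv$.
\end{lma}

\begin{proof}
The fibrations are the maps with the right lifting property with respect to all
$h_a\otimes X\to h_a\otimes Y$, for $X\to Y$ a generating trivial cofibration of
$\Vv$. The relative cell complexes built from these maps are objectwise
$\otimes$-cofibrations. Since maps $h_a\otimes X\to P$ correspond to maps
$X\to P(a)$, condition (iii) permits the small object argument, which gives the
factorisation.

By adjunction, the displayed map has the right lifting property with respect to
a cofibration $X\to Y$ of $\Vv$ if and only if $i$ has the left lifting property
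with respect to $Q^Y\to Q^X\times_{L^X}L^Y$. The latter is an objectwise
fibration by the pushout-product axiom in $\Vv$.
\end{proof}

\subsection{A comma category}\label{comma}
Let $F:\bA\to\bB$ be a $\Vv$-functor, and let $N:\bB\to\Mod_\bA$ be the
$\Vv$-functor $Nb=\bB(F-,b)$. We use the enriched comma category
$\Mod_\bA\downarrow N$. Its objects are the triples $(P,b,q)$ with $q:P\to Nb$ a
map of modules. The hom-object from $(P,b,q)$ to $(P',b',q')$ is
\begin{equation}\label{hom}
[P,P']\times_{[P,Nb']}\bB(b,b'),
\end{equation}
the pullback of $q'_*:[P,P']\to[P,Nb']$ and of the composite
\[
\bB(b,b')\overset{N}{\longrightarrow}[Nb,Nb']
\overset{q^*}{\longrightarrow}[P,Nb'].
\]
Identities and composition are those of $\Mod_\bA$ and of $\bB$ in the two
factors. In particular, the second projection is a $\Vv$-functor to $\bB$.

The action of $F$ on hom-objects is a $\Vv$-natural transformation
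$\eta_a:h_a\to NFa$. Hence $a\mapsto(h_a,Fa,\eta_a)$ is a $\Vv$-functor
$\bA\to\Mod_\bA\downarrow N$ which lifts $F$. If the source in \eqref{hom} is
$(h_a,Fa,\eta_a)$, then $\bB(Fa,b')\to[h_a,Nb']$ is the Yoneda isomorphism, and
the first projection identifies \eqref{hom} with $[h_a,P']\cong P'(a)$. Taking
$P'=h_{a'}$, we see that $\bA\to\Mod_\bA\downarrow N$ is fully faithful.

\begin{prp}\label{path}
A local fibration $F:\bA\to\bB$ with locally fibrant codomain factors as a
Dwyer-Kan equivalence followed by a fibration.
\end{prp}

\begin{proof}
Consider the set of triples $c=(a,b,u)$, where $a\in\Ob(\bA)$, $b\in\Ob(\bB)$,
and $u:Fa\to b$ is an arrow of $\bB$ with $[u]$ invertible. By the Yoneda lemma,
$u$ is a map of modules $h_a\to Nb$. Choose a factorisation of this map
\[
h_a\overset{i_c}{\longrightarrow}P_c\overset{q_c}{\longrightarrow}Nb
\]
with $i_c$ anodyne and $q_c$ a fibration. For $c=(a,Fa,1_{Fa})$ the map is
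$\eta_a$, which is a fibration by hypothesis. In this case we choose
$i_c=\mathrm{id}$, and denote the triple simply by $a$.

Let $\bC$ be the small $\Vv$-category whose objects are these triples, and whose
hom-objects and composition are those of the objects $(P_c,b,q_c)$ of
$\Mod_\bA\downarrow N$. By \ref{comma}, $F$ factors as
\[
\bA\overset{w}{\longrightarrow}\bC\overset{p}{\longrightarrow}\bB
\]
with $w$ fully faithful. For each $c=(a,b,u)$, the pair $\bar u=(i_c,u)$ is an
arrow $a\to c$ of $\bC$, and $p\bar u=u$.

Fix $c=(a,b,u)$ and $c'=(a',b',u')$, and abbreviate $P=P_c$, $P'=P_{c'}$,
$q'=q_{c'}$. Lemma \ref{modules}, applied to $i_c$ and $q'$, gives a trivial
fibration
\[
[P,P']\longrightarrow P'(a)\times_{\bB(Fa,b')}[P,Nb']
\]
over $[P,Nb']$. Take its base change along $\bB(b,b')\to[P,Nb']$. The composite
$\bB(b,b')\to[P,Nb']\to\bB(Fa,b')$ is $u^*$, because $q_ci_c$ corresponds to
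$u$. We therefore obtain a trivial fibration $\rho$ as in the diagram
\[
\begin{CD}
\bC(c,c') @>\rho>> P'(a)\times_{\bB(Fa,b')}\bB(b,b') @>\sigma>> P'(a)\\
@. @V{\tau}VV @VV{q'(a)}V\\
@. \bB(b,b') @>>{u^*}> \bB(Fa,b')
\end{CD}
\]
in which the square is a pullback. Here $q'(a)$ is a fibration, and $u^*$ is a
weak equivalence by Lemma \ref{invertible}. So $\tau$ is a fibration and, by
right properness, $\sigma$ is a weak equivalence.

The fibration $\tau\rho$ is the map induced by $p$. Thus $p$ is a local
fibration. The weak equivalence $\sigma\rho$ is the first projection followed by
$i_c^*$, so it is precomposition $\bar u^*:\bC(c,c')\to\bC(a,c')\cong P'(a)$.
Since $c'$ is arbitrary, $[\bar u]$ is invertible by Lemma \ref{invertible}.
Hence $\pi_0w$ is essentially surjective, and $w$ is a Dwyer-Kan equivalence.

Finally, let $c=(a,b,u)$ and let $\phi:b\to d$ be an isomorphism of $\pi_0\bB$.
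As $I$ is cofibrant and $\bB(Fa,d)$ is fibrant, there is an arrow $v:Fa\to d$
with $[v]=\phi[u]$. Then $(a,d,v)$ is an object of $\bC$, and
$[\bar v][\bar u]^{-1}:c\to(a,d,v)$ is an isomorphism over
$[v][u]^{-1}=\phi$. So $p$ is a fibration.
\end{proof}

\subsection{Proof of Theorem \ref{factorisation}}
Let $F:\bA\to\bB$ be arbitrary, and let $\bB\to\bB'$ be a fibrant replacement in
$\VCat_{\Ob(\bB)}$. By \ref{fixed}(a), the composite $\bA\to\bB'$ is a strict
equivalence followed by a local fibration. Applying Proposition \ref{path} to
the latter, we factor $\bA\to\bB'$ as a Dwyer-Kan equivalence $\bA\to\bC'$
followed by a fibration $\bC'\to\bB'$. Put $\bC=\bB\times_{\bB'}\bC'$, so that
$F$ factors as $\bA\to\bC\to\bB$. The map $\bC\to\bB$ is a fibration by Lemma
\ref{pullback}. The map $\bC\to\bC'$ is bijective on objects, and a local weak
equivalence since $\Vv$ is right proper. It is thus a strict equivalence, and
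it follows that $\bA\to\bC$ is a Dwyer-Kan equivalence.\qed

\end{document}
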